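\documentclass[letterpaper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{change}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SSp}{\mathrm{Sp}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\T}{\,{}^t\!}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}

\newtheorem{theorem}{Theorem.}[subsection]
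\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large The open orbit and the integral representation for $\GSp_4\times\GL_2$}

\vspace{3ex}
\begin{minipage}{80ex}\small
{\sc Abstract.} Pitale and Schmidt proved that Furusawa's integral represents $L(s,\pi\times\tau)$, with explicit factors at all places, when $\pi$ comes from a Siegel eigenform of full level and $\tau$ is any cuspidal automorphic representation of $\GL_2$. We give a short proof. The ramified sections are constructed on the open $\GSp_4$-orbit, whose stabilizer acts on $\tau$ through the mirabolic subgroup. No classification of double cosets is needed, and one calculation covers all ramified $\tau$.
\end{minipage}
\end{center}

\section{Introduction}
Let $\A$ denote the adeles of $\Q$. Let $\pi$ be an automorphic representation of $\GSp_4(\A)$ attached to a cuspidal eigenform for $\SSp_4(\Z)$, and let $\tau$ be a cuspidal automorphic representation of $\GL_2(\A)$. Furusawa \cite{Fu} studied $L(s,\pi\times\tau)$ by pairing the Siegel form with an Eisenstein series on $G=\GU(2,2)$, induced from $\tau$ along the Klingen parabolic $P$. The pairing unfolds to a product of local integrals
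$$
 Z(s,W^\#,B)=\int_{R\backslash H}W^\#(\eta h,s)B(h)\,dh .
$$
In this formula $H=\GSp_4$, the function $B$ lies in a Bessel model of $\pi$ for the subgroup $R$, the function $W^\#$ comes from a section of the induced representation, and $\eta$ represents the open $H$-orbit in $P\backslash G$. Furusawa evaluated these integrals for unramified $\tau$ and, at the real place, for equal weights. Some ramification was allowed in \cite{PS1} and \cite{Sa1}. Then Pitale and Schmidt \cite{PS2} found suitable sections for every $\tau$ and computed all the local factors. We give a short proof of their integral representation, with the same sections and the same factors.

Most of the work in \cite{PS2} goes into the existence of the section at a ramified prime, which is deduced from a newform theory for the induced representation. That theory rests on a classification of double cosets, carried out separately for inert, ramified and split primes, and on a congruence analysis of their stabilizers. The integral is then computed according to the type of $\tau$. The later memoir \cite{PSS} also obtains its section from this newform theory. Liu \cite{Li} treats more general $\pi$ with different sections, by passing to an Eisenstein series on $\GU(3,3)$.

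Our observation is that the section can be written down directly. The stabilizer of the open orbit acts on a twist $\tau'$ of $\tau$ only through scalars and matrices $\smat{*}{*}{0}{1}$ (Lemma \ref{stab}). The integral matrices of this shape fix the new vector of $\tau'$, whatever the conductor is. So the new vector extends to a function on the single double coset $P\eta H(\Z_p)$, and we extend this function by zero. The local integral is then one value of the generating series of Andrianov and Sugano. The table of factors in \cite{PS2} becomes a single formula (Theorem \ref{nonarch}). The construction also removes a condition that \cite{PS2} imposes on the conductor of an auxiliary character $\chi_0$.

At the real place the gain is smaller. We write the section of \cite{PS2} in coordinates on $\mathrm U(2)\times\mathrm U(2)$ and compute the integral for all discriminants at once (Theorem \ref{arch}).

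We quote four results, each stated below and each used in \cite{PS2} as well: Furusawa's unfolding, his formula for unramified $\tau$, Sugano's results on Bessel functions, and the classical theory of Whittaker functions and new vectors for $\GL_2$. No result of \cite{PS2} is assumed. The open orbit already underlies Furusawa's unfolding, and the part of Lemma \ref{stab} that concerns $R$ is his computation \cite[pp.\ 197--198]{Fu}. Extension by zero from an open orbit is a standard device of Mackey theory.

Sect.\ 2 fixes notation and determines the stabilizer. Sects.\ 3 and 4 prove the two local theorems, which are Theorems 3.5.1 and 4.4.1 of \cite{PS2}. Sect.\ 5 assembles them into the main result, Theorem \ref{global}; this is Theorem 5.5.1 of \cite{PS2} together with the extension to all $\tau$ stated after it. Sects.\ \ref{newsec} and \ref{valuesec} are not part of this proof. They recover the two remaining theorems of \cite{PS2}, on oldforms and on a special value.

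\section{General setup}
Let $F$ be $\R$ or a non-archimedean local field of characteristic zero, with a non-trivial additive character $\psi$. In local contexts we identify a group with its $F$-points. The same definitions apply over $\Q$.

\subsection{The unitary group}
Fix $S=\smat{a}{b/2}{b/2}{c}$ over $F$ with $c\neq0$ and $d=b^2-4ac\neq0$. Let $L=F+F\sqrt d$ be the quadratic algebra, a field or $F\oplus F$, with conjugation $x\mapsto\bar x$ and norm $N$. Put $\alpha=(b+\sqrt d)/2c$. Since $\alpha+\bar\alpha=b/c$ and $\alpha\bar\alpha=a/c$, every symmetric $X\in M_2(F)$ satisfies
\begin{equation}\label{trace}
 (\alpha,1)\,X\T(\bar\alpha,1)=\tr(SX)/c .
\end{equation}
With $J=\smat{0}{1_2}{-1_2}{0}$, let
$$
 G=\{g\in\GL_4(L):\T\bar gJg=\mu(g)J,\ \mu(g)\in F^\times\},\qquad H=G\cap\GL_4(F).
$$
Let $P$ be the subgroup of $G$ whose elements have third row $(0,0,*,0)$. Thus $Pg=Pg'$ exactly when the third rows of $g$ and $g'$ differ by a factor in $L^\times$. By Hilbert's Theorem 90 we have $\GU(1,1)=L^\times\GL_2(F)$, so the elements of $P$ have the form
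\begin{equation}\label{Pform}
 p=\begin{bmatrix}\zeta&*&*&*\\0&\lambda g_{11}&*&\lambda g_{12}\\0&0&\mu(p)\bar\zeta^{-1}&0\\
 0&\lambda g_{21}&*&\lambda g_{22}\end{bmatrix},\qquad
 \zeta,\lambda\in L^\times,\quad g\in\GL_2(F),\quad \mu(p)=N(\lambda)\det g .
\end{equation}
For $M\in\GL_2(L)$, hermitian $X$ and $y\in F^\times$ we put
$$
 \iota(M)=\mat{M}{0}{0}{\T\bar M^{-1}},\qquad u(X)=\mat{1_2}{X}{0}{1_2},\qquad h_y=\diag(y,y,1,1).
$$
Finally, $\eta=\iota(\eta')$ with $\eta'=\smat{1}{0}{\alpha}{1}$.

\subsection{The Bessel subgroup}
Let $T$ be the group of $t\in\GL_2(F)$ with $(\alpha,1)t=\lambda(\alpha,1)$ for some $\lambda\in L^\times$. Such a $t$ is the matrix of multiplication by $\lambda$ in the basis $\alpha,1$ of $L$, and we identify $T$ with $L^\times$ by $t\mapsto\lambda$. This is the usual torus $\{t:\T tSt=\det(t)S\}$. It is embedded in $H$ by $t\mapsto\diag(t,\det(t)\T t^{-1})$. The Bessel subgroup $R$ consists of the products $t\,u(X)$ with $t\in T$ and $X\in M_2(F)$ symmetric. A character $\Lambda$ of $L^\times$ gives the character
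$$
 (\Lambda\otimes\theta)(t\,u(X))=\Lambda(t)\,\psi(\tr(SX))
$$
of $R$. A \emph{Bessel function} is a function on $H$ that transforms on the left by $\Lambda\otimes\theta$.

\subsection{Parabolic induction}\label{indsec}
Let $\tau$ be a generic irreducible admissible representation of $\GL_2(F)$ with central character $\omega_\tau$. Its space $V_\tau$ is taken to be the Whittaker model for $x\mapsto\psi(-cx)$. Let $\chi_0$ be any character of $L^\times$ extending $\omega_\tau$, and put $\chi(\zeta)=(\Lambda\chi_0)(\bar\zeta)^{-1}$. For $p$ as in (\ref{Pform}) and $g\in\GL_2(F)$ define
$$
 \sigma_s(p)=|N(\zeta)/\mu(p)|^{3s+\frac32}\chi(\zeta)\chi_0(\lambda)\tau(g),\qquad
 \tau'(g)=\chi(\det g)\tau(g).
$$
The induced representation $I(s)=I(s,\chi,\chi_0,\tau)$ consists of the smooth $f:G\to V_\tau$ with $f(pg)=\sigma_s(p)f(g)$. We write $W_f(g)=f(g)(1)$.

The choice of $\chi_0$ is immaterial. Any other choice is $\chi_0\xi$ with $\xi$ a character of $L^\times/F^\times$, and it replaces $\chi$ by $\chi\xi$. For $g\in G$ the element $\det(g)/\mu(g)^2$ has norm $1$, so it equals $z/\bar z$ for a unique $z\in L^\times/F^\times$. The character $g\mapsto\xi(z)$ of $G$ is trivial on $H$ and on $\eta$, and takes the value $\xi(\zeta\lambda)$ on (\ref{Pform}). Multiplication by it therefore maps one induced representation onto the other, without changing any value on $\eta H$.

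\subsection{The open orbit and the local integral}
\begin{lemma}\label{stab}
 The group $Q=H\cap\eta^{-1}P\eta$ consists of the elements $h=t\,u(X)h_y$ with $t\,u(X)\in R$ and $y\in F^\times$. For such an element,
 \begin{equation}\label{stabeq}
  \sigma_s(\eta h\eta^{-1})=\Lambda(t)^{-1}|y|^{3s+\frac32}\,\tau'\Big(\mat{y}{\tr(SX)/c}{0}{1}\Big).
 \end{equation}
\end{lemma}
{\bf Proof.} Let $h=\smat{A_1}{A_2}{A_3}{A_4}\in H$. The third row of $\eta h$ is $(1,-\bar\alpha)[A_3\ A_4]$. If it is a multiple of $(0,0,1,-\bar\alpha)$, then $A_3=0$, because $1$ and $\bar\alpha$ are linearly independent over $F$. Given $A_3=0$, the element $\eta h\eta^{-1}$ lies in $P$ if and only if $\eta'A_1\eta'^{-1}$ is upper triangular, that is, $A_1\in T$. In that case $h=t\,u(X)h_y$ with
\begin{equation}\label{coords}
 y=\det(A_1)/\mu(h),\qquad t=y^{-1}A_1,\qquad X=t^{-1}A_2 .
\end{equation}
We check (\ref{stabeq}) on the three factors. If $t$ corresponds to $\lambda$, then $\eta t\eta^{-1}$ has the form (\ref{Pform}) with $\zeta=\bar\lambda$ and $g=1$. It acts by $\chi(\bar\lambda)\chi_0(\lambda)=\Lambda(t)^{-1}$. Next, $\eta u(X)\eta^{-1}=u(\eta'X\T\bar\eta')$, and the lower right entry of $\eta'X\T\bar\eta'$ is given by (\ref{trace}). Lastly, $h_y$ commutes with $\eta$ and has $\zeta=y$, $\lambda=1$, $g=\diag(y,1)$.\qed

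\vspace{1ex}
In particular, $h\mapsto W_f(\eta h)$ transforms under $R$ by $(\Lambda\otimes\theta)^{-1}$. For $f\in I(s)$ and a Bessel function $B$ we may thus define
\begin{equation}\label{localZ}
 Z(s,W_f,B)=\int_{R\backslash H}W_f(\eta h)B(h)\,dh .
\end{equation}
Identities involving such integrals are meant for large $\mathrm{Re}(s)$, and elsewhere by continuation.

\subsection{Furusawa's basic identity}
Now let $S$ be rational and positive definite, let $\psi$ be a character of $\Q\backslash\A$, let $\tau$ be cuspidal automorphic, and let $\Lambda,\chi_0$ be Hecke characters of $L$. A global section $f\in I(s)$ takes values in the space of cusp forms of $\tau$. Put
$$
 E(g,s;f)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f(\gamma g)(1),\qquad
 W_f(g)=\int_{\Q\backslash\A}f(g)\big(\smat1x01\big)\psi(cx)\,dx .
$$
Let $Z_H$ be the center of $H$, and let $\phi$ be a cusp form on $H(\A)$ with central character $\Lambda|_{\A^\times}$. Its Bessel function $B_\phi(h)$ is the integral of $(\Lambda\otimes\theta)(r)^{-1}\phi(rh)$ over $Z_H(\A)R(\Q)\backslash R(\A)$. With compatible measures, \cite[Theorem (2.4)]{Fu} says that
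\begin{equation}\label{basic}
 Z(s,f,\phi):=\int\limits_{Z_H(\A)H(\Q)\backslash H(\A)}E(h,s;f)\phi(h)\,dh
 =\int\limits_{R(\A)\backslash H(\A)}W_f(\eta h)B_\phi(h)\,dh .
\end{equation}
When $W_f$ and $B_\phi$ factor over the places, the right side is a product of integrals (\ref{localZ}).

\section{Local non-archimedean theory}
\subsection{Notation and known results}
Let $F$ be non-archimedean, with integers $\OF$, maximal ideal $\p=\varpi\OF$ and $q=\#\OF/\p$. Let $\psi$ have conductor $\OF$. As in \cite{PS2}, suppose that $a,b\in\OF$, that $c\in\OF^\times$, and that $d$ generates the discriminant of $L/F$ (so $d$ is a unit if $L$ is split). Comparing discriminants gives $\OF_L=\OF+\OF\alpha=\OF+\OF\bar\alpha$, and hence $T\cap\GL_2(\OF)=\OF_L^\times$. Put $\P=\p\OF_L$, $K^G=G\cap\GL_4(\OF_L)$ and $K^H=H\cap K^G$. Let $\Gamma_r$ be the kernel of reduction modulo $\P^r$ on $K^G$. The image of $K^H$ in $R\backslash H$ is given volume $1$.

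\subsubsection*{The spherical Bessel function}
Let $\pi$ be an unramified irreducible representation of $H$ with Satake parameters $\gamma_1,\dots,\gamma_4$, realized in a space of Bessel functions. By \cite[Proposition 2-5]{Su}, its spherical vector $B$ can be normalized by $B(1)=1$. This forces $\Lambda$ to be unramified. The parameter of the automorphic induction $\AI(\Lambda)$ is then a sum $\nu_1\oplus\nu_2$ of characters of $F^\times$. For split $L$ we have $\Lambda=(\nu_1,\nu_2)$. For a field $L$ we have $\Lambda=\nu_1\circ N$ with $\nu_1$ unramified, and $\nu_2=\nu_1\chi_{L/F}$. Sugano's formula \cite[2-4]{Su}, a local form of an identity of Andrianov \cite{An}, reads
\begin{equation}\label{sugano}
 \sum_{j\geq0}B(h_{\varpi^j})\,x^j
 =\frac{\prod_{\nu_i\text{ unramified}}(1-\nu_i(\varpi)q^{-2}x)}{\prod_{i=1}^4(1-\gamma_iq^{-3/2}x)} .
\end{equation}

\subsubsection*{The $\GL_2$ new vector}
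Since $\Lambda|_{F^\times}=\omega_\pi$, we have $\tau'\cong\tilde\tau\otimes\omega_\pi^{-1}$, where a tilde denotes the contragredient. So $\tau$ and $\tau'$ have the same conductor $\p^n$. By \cite{Cas} and \cite{JPSS}, there is a unique $W^{(0)}\in V_\tau$ with $W^{(0)}(1)=1$ that is fixed by $\tau'(g)$ for all $g\in\GL_2(\OF)$ with bottom row $\equiv(0,1)$ modulo $\p^n$, and
\begin{equation}\label{new}
 \sum_{j\in\Z}\chi(\varpi^j)\,W^{(0)}(\diag(\varpi^j,1))\,q^{j(\frac12-s)}=L(s,\tau').
\end{equation}
Let $K^{(0)}(\p^j)$ be the group of $g\in\GL_2(\OF)$ with first column $\equiv\T(1,0)$ modulo $\p^j$. Undoing the twist, we see that $W^{(0)}$ spans the line fixed by $\tau(K^{(0)}(\p^n))$. It is thus the vector used in \cite{PS2}.

\subsubsection*{Unramified $\tau$}
Suppose that $n=0$. If $\chi_0$ is unramified, let $f^\#\in I(s)$ be the $K^G$-fixed vector with $f^\#(1)=W^{(0)}$, and let $W^\#=W_{f^\#}$. By \cite[Theorem (3.7)]{Fu} (see \cite[Sect.\ 3.1]{PS1} for the hypothesis on $b$),
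\begin{equation}\label{unram}
 Z(s,W^\#,B)=\mathcal L(s):=\frac{L(3s+\frac12,\tilde\pi\times\tilde\tau)}
 {L(6s+1,\chi|_{F^\times})\,L(3s+1,\tau'\times\AI(\Lambda))} .
\end{equation}
If $\chi_0$ is ramified, we start from an unramified extension of $\omega_\tau$ and transport $f^\#$ as in Sect.\ \ref{indsec}. Then (\ref{unram}) still holds.

\subsection{The section for ramified $\tau$}
\begin{lemma}\label{open}
 For $r\geq1$ we have $\eta\Gamma_r\subset(P\cap\Gamma_r)\,\eta K^H$.
\end{lemma}
{\bf Proof.} Let $\gamma\in\Gamma_r$, and write the third row of $\eta\gamma$ as $w=x-\bar\alpha y$ with $x,y\in\OF^4$. The matrix $[A_3\ A_4]$ with rows $x,y$ is congruent to $[0\ 1_2]$ modulo $\p^r$. Rows of elements of $G$ are isotropic, so
$$
 0=wJ\T\bar w=(\bar\alpha-\alpha)\,xJ\T y .
$$
Hence $A_3\T A_4$ is symmetric, and $k=\smat{\T A_4^{-1}}{0}{A_3}{A_4}$ lies in $K^H\cap\Gamma_r$. The third row of $\eta k$ is also $w$. Therefore $\eta\gamma k^{-1}\eta^{-1}\in P\cap\Gamma_r$.\qed

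\begin{proposition}\label{section}
 Let $n\geq1$. There is a well-defined $f^\#\in I(s)$ that vanishes outside $P\eta K^H$ and satisfies
 $$
  f^\#(p\eta k)=\sigma_s(p)W^{(0)}\qquad(p\in P,\ k\in K^H).
 $$
 It is right invariant under $K^H\Gamma_r$ whenever $r\geq n$ and $\chi_0$ is trivial on $1+\P^r$.
\end{proposition}
{\bf Proof.} The formula is consistent if $\sigma_s(\eta h\eta^{-1})$ fixes $W^{(0)}$ for all $h\in Q\cap K^H$. For such $h$, (\ref{coords}) shows that $y\in\OF^\times$, that $t\in\OF_L^\times$ and that $X$ is integral. By (\ref{stabeq}) the operator lies in $\tau'\big(\smat{\OF^\times}{\OF}{0}{1}\big)$, so it does fix $W^{(0)}$.

Let $r$ be as stated. An element of $P\cap\Gamma_r$ has the form (\ref{Pform}) with $\zeta$, $\lambda$ and $g$ congruent to $1$ modulo $\P^r$; take its $(2,2)$ entry for $\lambda$. Hence it fixes $W^{(0)}$. Since $K^H$ normalizes $\Gamma_r$, Lemma \ref{open} shows that right translation by $\Gamma_r$ preserves the set $P\eta K^H$ and the values of $f^\#$ on it. So $f^\#$ is $\Gamma_r$-invariant, and in particular smooth.\qed

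\vspace{1ex}
Again we put $W^\#=W_{f^\#}$. Its restriction to $K^G$ does not depend on $s$, because $\sigma_s|_{P\cap K^G}$ does not. In \cite{PS2} the character $\chi_0$ is assumed trivial on $1+\P^n$. We may then take $r=n$, and the properties just proved are those that define $W^\#$ in \cite[Sect.\ 3.5]{PS2}.

\subsection{The zeta integral}
\begin{theorem}\label{nonarch}
 Let $\tau$ be any generic irreducible admissible representation of $\GL_2(F)$, and let $\mathcal L(s)$ be the quotient of $L$-factors in (\ref{unram}). Then $Z(s,W^\#,B)=\mathcal L(s)Y(s)$, where $Y(s)=1$ for unramified $\tau$, and otherwise
 \begin{equation}\label{Y}
  Y(s)=L(6s+1,\chi|_{F^\times})\prod_{\nu_i\ \mathrm{ramified}}L(3s+1,\tau'\otimes\nu_i).
 \end{equation}
\end{theorem}
{\bf Proof.} By (\ref{unram}) we may assume $n\geq1$. Then $L(s,\tau')=(1-\beta q^{-s})^{-1}$ for some $\beta\in\C$, possibly zero. By (\ref{stabeq}) and (\ref{new}), the value $W^\#(\eta h_{\varpi^j})$ is $(\beta q^{-3s-2})^j$ for $j\geq0$, and is $0$ for $j<0$.

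For $h\in H$ we have $\eta h\in P\eta K^H$ if and only if $h\in QK^H$. By Lemma \ref{stab} and (\ref{coords}), this set is the disjoint union of the $Rh_{\varpi^j}K^H$, $j\in\Z$. Conjugation by $h_y$ multiplies the Haar measure of $R$ by $|y|^3$, so $R\backslash Rh_{\varpi^j}K^H$ has volume $q^{3j}$. Now (\ref{sugano}) gives
$$
 Z(s,W^\#,B)=\sum_{j\geq0}B(h_{\varpi^j})(\beta q^{1-3s})^j
 =\frac{\prod_{\nu_i\text{ unramified}}(1-\nu_i(\varpi)\beta q^{-3s-1})}{\prod_{i=1}^4(1-\gamma_i\beta q^{-3s-1/2})} .
$$
The denominator is $L(3s+\frac12,\pi\times\tau')^{-1}$. This equals $L(3s+\frac12,\tilde\pi\times\tilde\tau)^{-1}$, since $\tilde\pi\cong\pi\otimes\omega_\pi^{-1}$. The factors of the numerator are $L(3s+1,\tau'\otimes\nu_i)^{-1}$. As $L(s,\tau'\times\AI(\Lambda))=L(s,\tau'\otimes\nu_1)L(s,\tau'\otimes\nu_2)$, the theorem follows.\qed

\vspace{1ex}
{\bf Remark:} To compare with the table in \cite[Theorem 3.5.1]{PS2}, consider the product over $i$ in (\ref{Y}). If $\beta=0$, it is all of $L(3s+1,\tau'\times\AI(\Lambda))$. If $\beta\neq0$, it is $1$, unless $L/F$ is ramified and $\tau$ is a principal series $\tau_1\times\tau_2$ with $\tau_1$ and $\tau_2\chi_{L/F}$ unramified. In that case it is $(1-\Lambda(\varpi_L)(\omega_\pi\tau_2)^{-1}(N\varpi_L)q^{-3s-1})^{-1}$, where $\varpi_L$ is a uniformizer of $L$.

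\subsection{New- and oldforms}\label{newsec}
The next result is Theorem 3.4.5 of \cite{PS2}. We do not use it, but it characterizes $f^\#$ up to a scalar, and working with third rows shortens its proof as well. The matrix $g\bar g^{-1}$ below is a variant of the matrix $gJ\T g$ used in \cite{PS2}.

\begin{theorem}
 Suppose that $\chi_0$ is trivial on the units congruent to $1$ modulo $\P^n$. The space of $K^H\Gamma_r$-fixed vectors in $I(s)$ has dimension $(r-n+1)(r-n+2)/2$ if $r\geq n$, and is zero if $r<n$.
\end{theorem}
{\bf Proof.} Put $\eta_m=1+\varpi^m(\eta-1)$. Every coset $Pg$ meets $K^G$. Write the third row of a representative in $K^G$ as $x-\bar\alpha y$; as before, $xJ\T y=0$. Since $K^H$ is transitive on Lagrangian planes, it moves this row to some $(0,0,w_1,w_2)$. One of $w_1,w_2,w_1+w_2$ is a unit. Using $\iota(\GL_2(\OF))$ and scaling by $\OF_L^\times$, we reach $(0,0,1,*)$, and then $(0,0,1,-\bar\alpha z)$ with $z$ zero or a power of $\varpi$. Hence $\eta_0,\dots,\eta_r$ represent $P\backslash G/K^H\Gamma_r$. They are inequivalent, because the ideal generated by $\p^r$ and the coordinates of $x\wedge y$ depends only on the double coset.

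Our space is therefore the direct sum, over $0\leq m\leq r$, of the subspaces of $V_\tau$ fixed by $P_m=P\cap\eta_mK^H\Gamma_r\eta_m^{-1}$. Put $j=r-m$. We claim that $P_m$ and $K^{(0)}(\p^j)$ have the same fixed vectors. The latter group has a fixed space of dimension $\max(0,j-n+1)$ by \cite{Cas}, so the claim proves the theorem.

For $g\in K^{(0)}(\p^j)$, take the element (\ref{Pform}) with $\zeta=\lambda=1$ and all starred entries zero. It lies in $K^H$ and commutes with $\eta-1$ modulo $\P^j$, so it lies in $P_m$. This gives one inclusion. For the other we may assume $j\geq n$, and also $j\geq1$, since all data are unramified when $j=n=0$. Let $p\in P_m$, so that $p\eta_m\in\eta_m\Gamma_rK^H$. Applying $g\mapsto g\bar g^{-1}$ gives
$$
 p\,C\equiv C\,\bar p\pmod{(\alpha-\bar\alpha)\P^r},\qquad C=\eta_m\bar\eta_m^{-1}.
$$
The first column of $C$ is $\T(1,(\alpha-\bar\alpha)\varpi^m,0,0)$. So the $(2,1)$ and $(4,1)$ entries yield $p_{22}\equiv\bar\zeta$ and $p_{42}\equiv0$ modulo $\P^j$. With $\lambda=p_{22}$ in (\ref{Pform}) we get $g\in K^{(0)}(\p^j)$ and $\sigma_s(p)=\chi_0(\lambda/\bar\zeta)\tau(g)=\tau(g)$.\qed

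\section{Local archimedean theory}
\subsection{Notation and the Bessel function}\label{archnot}
Let $F=\R$, $\psi(x)=e^{-2\pi ix}$ and $\Lambda=1$. Suppose that $c=1$ and $d=-D<0$, with $\sqrt d=i\sqrt D$. For $g=\smat{A_1}{A_2}{A_3}{A_4}\in G$ with $\mu(g)>0$ put
$$
 \Delta(g)=\det(iA_3+A_4),\qquad Z_g=(iA_1+A_2)(iA_3+A_4)^{-1}.
$$
The elements $k=\smat{A_1}{A_2}{-A_2}{A_1}$ of $G$ with $\mu(k)=1$ form a compact group $K_\infty$, and $G=PK_\infty$. The matrices $k_\pm=A_1\pm iA_2$ identify $K_\infty$ with $\mathrm U(2)\times\mathrm U(2)$. We have $\Delta(k)=\det k_-$, and the subgroup $K^H_\infty=K_\infty\cap H$ is given by $k_-\T k_+=1$.

For a positive integer $l$, the Bessel function of weight $l$ is
\begin{equation}\label{Binf}
 B(h)=\mu(h)^l\,\overline{\Delta(h)}^{\,-l}e^{-2\pi i\,\tr(S\bar Z_h)}\quad\text{if }\mu(h)>0,\qquad B(h)=0\quad\text{if }\mu(h)<0 .
\end{equation}
It satisfies $B(hk)=\Delta(k)^lB(h)$ for $k\in K^H_\infty$.

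A function on $R\backslash H/K^H_\infty$ supported on $\mu>0$ is a function of the positive definite matrix $Y=\mathrm{Im}\,Z_h$. We normalize the invariant measure to be $\frac14\det(Y)^{-3}dY$. For functions that depend only on
$$
 y=\det(Y)^{1/2}>0\qquad\text{and}\qquad v=\tr(SY)/(y\sqrt D)\geq1,
$$
this measure is $\pi y^{-4}\,dy\,dv$, as in \cite{Fu} and \cite{PS2}. To see this, make $S$ scalar by an element of $\SL_2(\R)$. Then $Y=\smat{x_0+x_1}{x_2}{x_2}{x_0-x_1}$ with $x_0=yv$ and $x_1^2+x_2^2=x_0^2-y^2$, and polar coordinates turn $dY=2\,dx_0\,dx_1\,dx_2$ into $4\pi y^2\,dy\,dv$.

\subsection{The function $W^\#$}\label{archsec}
Let $W^{(0)}\in V_\tau$ be a non-zero vector of any weight $l_1$, so that $k_\vartheta=\smat{\cos\vartheta}{\sin\vartheta}{-\sin\vartheta}{\cos\vartheta}$ acts on it by $e^{il_1\vartheta}$. Write $\omega_\tau(y)=y^\kappa$ for $y>0$, and write the Casimir eigenvalue of $\tau$ as $-(1+r^2)/4$. By \cite[Sect.\ 2.8]{Bu} there is a constant $a^+$ with
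\begin{equation}\label{whit}
 W^{(0)}(\diag(y,1))=a^+(4\pi y)^{\kappa/2}\,W_{\frac{l_1}2,\frac{ir}2}(4\pi y)\qquad(y>0),
\end{equation}
where the last factor is the classical Whittaker function. We can always arrange that $a^+\neq0$, by translating $W^{(0)}$ by $\diag(-1,1)$ if necessary; this replaces $l_1$ by $-l_1$.

Put $m=|l-l_1|$ and $l_2=m-l$. As $l_2\equiv l_1$ modulo $2$, we can take $\chi_0(\zeta)=\zeta^{l_2}$ for $|\zeta|=1$. Then also $\chi(\zeta)=\zeta^{l_2}$ for $|\zeta|=1$. Define a function on $K_\infty$ by
$$
 \varphi(k)=\Delta(k)^{-l}\cdot\begin{cases}\big((k_-\T k_+)_{12}\big)^m&\text{if }l_1\geq l,\\
 \big((k_-\T k_+)_{21}\big)^m&\text{if }l_1<l.\end{cases}
$$
An element $p\in P\cap K_\infty$ has the form (\ref{Pform}) with $|\zeta|=|\lambda|=1$, $g=k_\vartheta$ and starred entries zero. So $p_\pm=\diag(\zeta,\lambda e^{\pm i\vartheta})$, and $\varphi(pk)=(\zeta\lambda)^{l_2}e^{il_1\vartheta}\varphi(k)$. This is the scalar by which $\sigma_s(p)$ acts on $W^{(0)}$. Hence
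$$
 f^\#(pk)=\varphi(k)\,\sigma_s(p)W^{(0)}\qquad(p\in P,\ k\in K_\infty)
$$
defines an element of $I(s)$. It transforms under $K^H_\infty$ by $\Delta^{-l}$. We put $W^\#=W_{f^\#}$; this is the function of \cite[Sect.\ 4.3]{PS2}.

\subsection{The local archimedean integral}
The integrand in (\ref{localZ}) is right $K^H_\infty$-invariant. It suffices to evaluate it at $h=h_y\,\iota(A)$ with $y>0$ and $A\in\SL_2(\R)$, for which $Y=yA\T A$. Let $\rho$ be the length of the vector $(\alpha,1)A$, and put $(w_1,w_2)=\rho^{-1}(\alpha,1)A$. By (\ref{trace}) we have $\rho^2=\tr(SA\T A)=v\sqrt D$. The Iwasawa decomposition in $\SL_2(\C)$ is
$$
 \eta'A=\mat{\rho^{-1}}{*}{0}{\rho}k_0,\qquad k_0=\mat{\bar w_2}{-\bar w_1}{w_1}{w_2}.
$$
Here $\iota(k_0)\in K_\infty$ and $\iota(k_0)_\pm=k_0$. Both off-diagonal entries of $k_0\T k_0$ equal
$$
 w_1\bar w_2-\bar w_1w_2=\rho^{-2}(\alpha-\bar\alpha)\det A=i/v .
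$$
So $\varphi(\iota(k_0))=(i/v)^m$. Moreover $\eta h=p\,\iota(k_0)$, where $p$ has $\zeta=y/\rho$, $\lambda=1/\rho$ and $g=\diag(y\rho^2,1)$. It follows that
$$
 W^\#(\eta h)=(i/v)^m(y/\rho^2)^{3s+\frac32}y^{-\kappa}\,W^{(0)}(\diag(y\rho^2,1)),\qquad B(h)=y^le^{-2\pi y\rho^2}.
$$
Insert (\ref{whit}) and substitute $x=4\pi y\rho^2$. With $z=3s+l-1-\frac\kappa2$, the integral separates:
$$
 Z(s,W^\#,B)=i^ma^+\pi D^{-3s-\frac l2+\frac\kappa2}(4\pi)^{-3s+\frac32-l+\kappa}
 \int_1^\infty v^{-6s-l-m+\kappa}\,dv\int_0^\infty W_{\frac{l_1}2,\frac{ir}2}(x)\,e^{-\frac x2}x^{z-\frac12}\,\frac{dx}x .
$$
The last integral is $\Gamma(z+\frac{ir}2)\Gamma(z-\frac{ir}2)/\Gamma(z+\frac{1-l_1}2)$ by \cite[p.\ 316]{MOS}. Since $m=l+l_2$, we have proved the following.

\begin{theorem}\label{arch}
 For all $l$, $l_1$ and $D$ as above, and with $z=3s+l-1-\frac\kappa2$,
 \begin{equation}\label{archeq}
  Z(s,W^\#,B)=i^{l+l_2}a^+\pi D^{-3s-\frac l2+\frac\kappa2}\,
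  \frac{(4\pi)^{-3s+\frac32-l+\kappa}}{6s+2l+l_2-\kappa-1}\,
  \frac{\Gamma(z+\frac{ir}2)\,\Gamma(z-\frac{ir}2)}{\Gamma(z+\frac{1-l_1}2)} .
 \end{equation}
\end{theorem}

\section{The global theorem and an application}
\subsection{Siegel modular forms and Bessel models}
Let $\Phi$ be a cuspidal Hecke eigenform of weight $l$ for $\SSp_4(\Z)$, with Fourier coefficients $a(\,\cdot\,,\Phi)$. Let $\phi$ be the function on $H(\Q)\backslash H(\A)/H(\hat\Z)$ with $\phi(h)=\mu(h)^l\Delta(h)^{-l}\Phi(Z_h)$ for $h\in H(\R)$, $\mu(h)>0$. Let $\pi$ be an irreducible constituent of the representation that $\phi$ generates. Its central character is trivial.

Let $-D$ be a fundamental discriminant for which $\Phi$ has a non-zero Fourier coefficient. The existence of $D$ is a hypothesis in \cite{PS2}; Saha \cite{Sa2} has since shown that it always holds. Take $S$ with $c=1$, $b\in\{0,1\}$, $a\in\Z$ and $d=-D$. Take $\psi$ with $\psi_\infty(x)=e^{-2\pi ix}$. The local assumptions of Sects.\ 3 and 4 then hold at all places.

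Let $S_1,\dots,S_{h(-D)}$ represent the classes of positive forms of discriminant $-D$, and let $t_j$ be the corresponding ideal classes of $L=\Q(\sqrt{-D})$. By orthogonality of characters, there is an ideal class character $\Lambda$ with
$$
 a(\Lambda):=\sum_j\Lambda(t_j)\,a(S_j,\Phi)\neq0 .
$$
Give $Z_H(\A)R(\Q)\backslash R(\A)$ the volume $h(-D)$. Sugano computed $B_{\bar\phi}$ on $H(\R)$ \cite[(1-26)]{Su}, and showed that a spherical Bessel function is determined by its Hecke eigenvalues and its value at $1$ \cite[Proposition 2-5]{Su}. Together these say that
\begin{equation}\label{Bfact}
 B_{\bar\phi}(h)=\overline{a(\Lambda)}\prod_{p\leq\infty}B_p(h_p),
\end{equation}
where $B_\infty$ is (\ref{Binf}) and $B_p$ is the normalized spherical Bessel function of $\tilde\pi_p$ for $p<\infty$.

\subsection{The global section}
Let $\tau$ be any cuspidal automorphic representation of $\GL_2(\A)$. Choose $W^{(0)}_\infty$ of some weight $l_1$, and define $l_2$ as in Sect.\ \ref{archsec}. We need a Hecke character $\chi_0$ of $L$ that extends $\omega_\tau$ and equals $\zeta^{l_2}$ on the unit circle in $L_\infty^\times$. In $L^\times\backslash\A_L^\times$, the circle is compact, the subgroup $\Q^\times\backslash\A^\times$ is closed, and the two meet in $\{\pm1\}$. The prescribed characters agree there. So they define a character of the product, which is a closed subgroup, and this character extends to the whole group.

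Let $f\in I(s)$ be the section with $W_f=\prod_{p\leq\infty}W_p^\#$. It exists because $\tau$ is isomorphic to the restricted tensor product of its local Whittaker models.

\vspace{1ex}
{\bf Remark:} It matters here that Sect.\ 3 puts no condition on the conductor of $\chi_0$. If $L=\Q(i)$ and $l_2\equiv2$ modulo $4$, then evaluating at $i\in L^\times$ shows that $\chi_0$ ramifies somewhere, even when $\tau$ has level one.

\subsection{The global integral representation}
Global $L$-functions below are Euler products over all finite primes.

\begin{theorem}\label{global}
 Let $\Phi$, $\pi$, $D$ and $\Lambda$ be as above, let $\tau$ be any cuspidal automorphic representation of $\GL_2(\A)$, and let $f$ be the section just defined. Then
 \begin{equation}\label{globaleq}
  Z(s,f,\bar\phi)=\Big(\prod_{p\leq\infty}Y_p(s)\Big)\,
  \frac{L(3s+\frac12,\pi\times\tilde\tau)}{L(6s+1,\omega_\tau^{-1})\,L(3s+1,\tilde\tau\times\AI(\Lambda))} .
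 \end{equation}
 For finite $p$, the factor $Y_p(s)$ is $1$ if $\tau_p$ is unramified and is given by (\ref{Y}) otherwise. The factor $Y_\infty(s)$ is $\overline{a(\Lambda)}$ times the right side of (\ref{archeq}). If $\tau$ and $W^{(0)}_\infty$ come from a primitive form $\Psi\in S_l(N,\chi')$, of any level and character, then
 \begin{equation}\label{Yinf}
  Y_\infty(s)=\overline{a(\Lambda)}\,\pi D^{-3s-\frac l2}(4\pi)^{-3s+\frac32-\frac{3l}2}\,
  \frac{\Gamma(3s+\frac{3l}2-\frac32)}{6s+l-1} .
 \end{equation}
\end{theorem}
{\bf Proof.} By (\ref{basic}) and (\ref{Bfact}), the integral equals $\overline{a(\Lambda)}\prod_pZ(s,W_p^\#,B_p)$. Since $\Lambda$ is trivial on $\A^\times$, we have $\chi|_{\A^\times}=\omega_\tau^{-1}$ and $\tau'\cong\tilde\tau$. Theorem \ref{nonarch}, applied to $\tilde\pi_p$, and Theorem \ref{arch} now give (\ref{globaleq}).

For a primitive form $\Psi$ we use the adelization that is right invariant under the groups $K^{(0)}(N\Z_p)$. Its Whittaker function is $\prod_pW_p^{(0)}$, with $W^{(0)}_\infty(\diag(y,1))=y^{l/2}e^{-2\pi y}$ for $y>0$. As $W_{\frac l2,\frac{l-1}2}(x)=x^{l/2}e^{-x/2}$, we have $l_1=l=-l_2$, $\kappa=0$, $ir=l-1$ and $a^+=(4\pi)^{-l/2}$. These values turn (\ref{archeq}) into (\ref{Yinf}).\qed

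\subsection{The special value}\label{valuesec}
For completeness we derive Theorem 5.7.1 of \cite{PS2}. The deduction is that of \cite{Fu} and \cite{PS2}, and nothing in it is new. Petersson products are taken with the measures $\det(Y)^{l-3}dX\,dY$ and $y^{l-2}dx\,dy$; rational normalizing factors play no role.

\begin{theorem}
 Suppose that $\Phi$ has algebraic Fourier coefficients, and let $\tau$ come from a primitive form $\Psi\in S_l(N,\chi')$. Then
 $$
  \frac{L(\frac l2-1,\pi\times\tilde\tau)}{\pi^{5l-8}\langle\Phi,\Phi\rangle\langle\Psi,\Psi\rangle}\in\bar\Q .
 $$
\end{theorem}
{\bf Proof.} Put $s_0=\frac l6-\frac12$. Since $l\geq10$, we have $s_0>\frac12$, and the Eisenstein series converges absolutely at $s_0$. Let $g_0$ be a finite adelic point of $G$. The characters $\chi_0$ and $\chi$ take algebraic values on the finite ideles. So $f(g_0)$ is an algebraic multiple of a finite adelic translate of $\Psi$, and corresponds to a cusp form $\Psi_{g_0}$ with algebraic coefficients. For $g_\infty\in G(\R)$ with positive multiplier and $s=s_0$,
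$$
 f(g_\infty g_0)(1)=\mu(g_\infty)^l\Delta(g_\infty)^{-l}\,\Psi_{g_0}\big((Z_{g_\infty})_{22}\big).
$$
Indeed, both sides transform by $\Delta^{-l}$ under $K_\infty$, and at an element (\ref{Pform}) both are equal to $(\bar\zeta/\lambda)^l(g_{21}i+g_{22})^{-l}\Psi_{g_0}(g\cdot i)$.

Thus $E(\,\cdot\,,s_0;f)$ corresponds to an absolutely convergent holomorphic Eisenstein series built from cusp forms with algebraic coefficients. By \cite{Ha}, such a series has algebraic Fourier coefficients. So does its restriction $\mathcal E$ to the Siegel half space, which is a modular form of weight $l$ for $\SSp_4(\Z)$. For any such form, $\langle\mathcal E,\Phi\rangle/\langle\Phi,\Phi\rangle$ is algebraic; see \cite{Ga} and \cite[\S28]{Sh2}. With our measures, $Z(s_0,f,\bar\phi)$ is a rational multiple of $\langle\mathcal E,\Phi\rangle$. It therefore lies in $\langle\Phi,\Phi\rangle\bar\Q$.

Now consider the other terms of (\ref{globaleq}). By (\ref{Yinf}), $Y_\infty(s_0)\in\pi^{4-2l}\bar\Q^\times$. Since $\chi'(-1)=(-1)^l$, we have $L(l-2,\omega_\tau^{-1})=L(l-2,\chi')\in\pi^{l-2}\bar\Q$. The Euler factors of twists of $\tilde\tau_p$ by characters of finite order take non-zero algebraic values at $\frac{l-1}2$. In particular $Y_p(s_0)\in\bar\Q^\times$ for $p<\infty$.

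Finally, let $b_j$ be the coefficients of $\Psi$, and $c_j$ those of the weight one theta series of $\Lambda$. Up to finitely many Euler factors with non-zero algebraic values, $L(\frac{l-1}2,\tilde\tau\times\AI(\Lambda))$ equals
$$
 L(l-1,\chi'\chi_{L/\Q})\sum_{j\geq1}b_jc_jj^{1-l}.
$$
The first factor lies in $\pi^{l-1}\bar\Q$. The sum lies in $\pi^{l-1}\langle\Psi,\Psi\rangle\bar\Q$ by \cite[Theorem 3]{Sh1}; note that the inner product there is divided by the area of a fundamental domain. The exponents of $\pi$ add up to $(2l-4)+(l-2)+(2l-2)=5l-8$.\qed

\end{document}
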